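\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\uso}{\mathrm{uso}}
\newcommand{\auso}{\mathrm{auso}}
\newcommand{\List}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}

\title{Counting Cyclic and Acyclic\\ Unique Sink Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A unique sink orientation (USO) directs the edges of the $n$-cube so
  that each face has exactly one sink. Matou\v{s}ek proved that there
  are $n^{\Theta(2^n)}$ USOs. The number of acyclic ones was only
  known to lie between $2^{\Omega(2^n)}$ and $n^{O(2^n)}$. We find the
  constant in the first exponent and close the second gap: the number
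  of USOs is $n^{(1/2+o(1))2^n}$, and the number of acyclic USOs is
  $\alpha^{(1+o(1))2^n}$ for a constant $\alpha$. In particular, almost
  every USO has a directed cycle. Both upper bounds only require
  excluding the \emph{pseudo unique sink orientations} of Bosshard and
  G\"artner in faces of small dimension. This makes an orientation
  predictable from a sparse set of vertices, and it ties parallel
  edges into \emph{bundles} that can only be reversed together.
\end{abstract}

\section{Introduction}

\paragraph{Unique sink orientations.}
Stickney and Watson observed in 1978 that a P-matrix linear
complementarity problem orients the edges of a cube, with one sink in
each face and the solution at the global sink~\cite{SW78}. Szab\'o and
Welzl turned this property into the definition of a unique sink
orientation (USO)~\cite{SW01}. Linear programming can be reduced to
finding the sink of a USO~\cite{GS06}.

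Acyclic USOs (AUSOs) are the ones that come from an objective function
with a single local optimum in every face~\cite{WH88}. They model
strategy improvement in stochastic games, and they admit
subexponential sink-finding algorithms; see Hansen and
Zwick~\cite{HZ26} for a recent one and for the history.

\paragraph{Counting them.}
A basic question about either model is how many objects it contains.
Let $\uso(n)$ and $\auso(n)$ be the numbers of USOs and AUSOs of the
$n$-cube. The best bounds so far are those of
Matou\v{s}ek~\cite{Mat06}:
\[
(n/e)^{2^{n-1}}\leq\uso(n)\leq n^{O(2^n)},\qquad
2^{2^{n-1}}\leq\auso(n)\leq (n+1)^{2^n}.
\]
Foniok, G\"artner, Klaus and Sprecher survey these bounds and count
several classes that arise from matrices~\cite{FGKS14}. The lower
bound on $\uso(n)$ is obtained by directing all edges downwards and
then reversing a perfect matching. The upper bound on $\auso(n)$ holds
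for all acyclic orientations, with unique sinks or not.

Two problems remain. Are there substantially more USOs than the
matchings provide? And does the exponent for acyclic USOs need the
factor $\log n$? We show that the answer is no in both cases:
\[
\uso(n)=n^{(1/2+o(1))2^n},\qquad \auso(n)=2^{\Theta(2^n)}.
\]
Schurr has shown that USOs are in bijection with the
$4\mathbb{Z}^n$-periodic tilings of $\mathbb{R}^n$ by cubes of side
length $2$ with integer vertices~\cite{Sch04,BDW22}, so the first
formula counts these tilings as well.

\paragraph{Pseudo unique sink orientations.}
We use a notion due to Bosshard and G\"artner~\cite{BG17}.
They look at a smallest face in which the USO property fails and call
its orientation a pseudo unique sink orientation (PUSO). They prove
that antipodal vertices of a PUSO have the same outgoing coordinates.
To count PUSOs, they pass to a class of USOs in which every square is
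a \emph{bow}: one pair of parallel edges points in opposite ways. The
other pair must then point the same way, or the square would be a
PUSO. This forces all edges between two opposite facets once a single
one is known.

Similar forcing occurs in arbitrary USOs, where only some
squares are bows. The edges between two facets then fall into many
\emph{bundles}, each forced by any one of its edges. Bundles are a
local version of Schurr's phases~\cite{Sch04}, which Borzechowski and
Weber have already analyzed with the help of PUSOs~\cite{BW23}. Our
main new tool is a token scheme that pays for all small bundles with
about $\frac12\log n$ bits per vertex.

The scheme needs a good approximation of the USO to start from. We get
one from the absence of PUSOs in dimensions up to $O(\log n)$. Here we
use a theorem of Szab\'o and Welzl~\cite{SW01}, the sparse sets of
Ellis, Ivan and Leader that meet all faces of a given
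dimension~\cite{EIL24}, and the prediction rule of Haussler,
Littlestone and Warmuth~\cite{HLW94}. We claim no novelty for these
tools, nor for the general plan of bounding the completions of a
partly known orientation. For acyclic USOs, the approximation step
alone will do, since its mistakes turn out to be cheap to repair.

\paragraph{Overview of the paper.}
Section~\ref{sec:cubes} fixes notation and explains how we count.
Section~\ref{sec:puso} collects what we need about PUSOs. In
Section~\ref{sec:predict}, we predict all edges of a USO, batch by
batch, with $O(2^n)$ mistakes in total. Section~\ref{sec:acyclic} uses
this to count acyclic USOs. Section~\ref{sec:bundles} introduces
bundles and the token scheme, and Section~\ref{sec:all} counts all
USOs. Section~\ref{sec:conclusion} lists what remains open.

\section{Cubes and Guessing Processes}\label{sec:cubes}

Throughout, $n\geq2$, logarithms are binary, and
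\[
N:=2^n,\qquad h:=\lceil\log n\rceil.
\]
The vertices of the $n$-cube are the subsets of $[n]=\{1,\ldots,n\}$.
We write $V\oplus i$ for the symmetric difference of $V$ and $\{i\}$,
and we call $\{V,V\oplus i\}$ the \emph{$i$-edge at $V$}. The
\emph{face through $V$ spanned by $I\subseteq[n]$} consists of the
vertices that coincide with $V$ outside of $I$; its dimension is $|I|$.

An orientation is given by its \emph{outmap} $\phi$, where $\phi(V)$
is the set of coordinates $i$ for which the $i$-edge at $V$ leaves
$V$. We identify orientations with their outmaps. An oriented edge
points \emph{up} if it leads to the larger set, and \emph{down}
otherwise. Two $i$-edges \emph{agree} if both point up or both point
down.

To bound the size of a set of orientations, we design a random process
that outputs each of them with decent probability. Such a
\emph{guessing process} first makes some \emph{free} random choices,
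and then a sequence of random \emph{guesses}. It may abort. Given a
target orientation $\phi$ and the free choices, we will name an outcome
for each guess, such that the named outcomes lead to output $\phi$.
The \emph{cost} of a guess is $-\log p$, where $p$ is the probability
of its named outcome, given the free choices and the earlier named
outcomes. The cost of $\phi$ is the sum of these costs. Expectations
always refer to the free choices.

\begin{lemma}\label{lem:count}
  If each member of a set $\mathcal{X}$ has expected cost at most $c$
  in some fixed guessing process, then $|\mathcal{X}|\leq2^c$.
\end{lemma}

\begin{proof}
  A member is output with probability at least
  $\E[2^{-\mathrm{cost}}]\geq2^{-c}$, by Jensen's inequality. These
  probabilities sum to at most $1$.
\end{proof}

We will repeatedly use that
\begin{equation}\label{eq:small}
-\log(1-q)\leq2q,\quad 0\leq q\leq1/2.
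\end{equation}

\section{Orientations Without Small PUSOs}\label{sec:puso}

\begin{definition}[USO~\cite{SW01}, PUSO~\cite{BG17}]
  An oriented face is a \emph{USO} if it and all its subfaces have
  exactly one sink each. It is a \emph{PUSO} if all its proper
  subfaces have exactly one sink, while the face itself does not.
\end{definition}

There are two kinds of $2$-dimensional PUSOs: the directed cycle, and
the square with two sinks. Together, they are exactly the squares in
which both pairs of parallel edges disagree. For our upper bounds, it
will be enough to exclude PUSOs of logarithmic dimension.

\begin{definition}[Admissible orientation]
  An orientation of the $n$-cube is \emph{admissible} if none of its
  faces of dimension at most $3h+4$ is a PUSO.
\end{definition}

Every USO is admissible.

\begin{lemma}\label{lem:admissible}
  Let $\phi$ be admissible.
  \begin{itemize}
  \item[(i)] If $U\neq V$ lie in a face spanned by $I$, where
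    $|I|\leq3h+4$, then $\phi(U)\cap I\neq\phi(V)\cap I$.
  \item[(ii)] Let $j\neq k$. If the $k$-edges at $V$ and $V\oplus j$
    disagree, then the $j$-edges at $V$ and $V\oplus k$ agree.
  \end{itemize}
\end{lemma}

\begin{proof}
  A face that is not a USO contains a PUSO, namely a smallest subface
  without a unique sink. So the face in (i) is a USO, and the outmap
  of a USO is injective~\cite{SW01}. If (ii) failed, the four edges
  would form a $2$-dimensional PUSO.
\end{proof}

\section{Predicting Outmaps}\label{sec:predict}

Lemma~\ref{lem:admissible}~(i) says that one known vertex in a face
rules out one pattern at each other vertex of that face. We therefore
want few vertices that meet all faces of some dimension. Taking every
$m$-th layer of the cube gives density about $1/m$ for dimension $m$,
which is too much for our purposes. Ellis, Ivan and Leader discovered
that exponentially small density is possible~\cite{EIL24}. We include
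a short version of their linear-algebraic argument.

\begin{lemma}[Sparse hitting sets]\label{lem:hitting}
  For every integer $t\geq0$, there is a set $H_t$ of at most
  $2^{-t}N$ vertices that meets every face of dimension $3t+4$.
\end{lemma}

\begin{proof}
  For $r=0,\ldots,n$, choose vectors
  $x^r_1,\ldots,x^r_n\in\mathbb{F}_2^{r+t}$ independently and
  uniformly at random. Put a vertex $V$ of size $r$ into $H_t$ if the
  vectors $x^r_i$, $i\in V$, are linearly dependent. This has
  probability less than $2^r2^{-(r+t)}$, so some choice gives
  $|H_t|\leq2^{-t}N$.

  Consider a face spanned by $I$, $|I|=3t+4$, with smallest vertex
  $W$, and let $r=|W|+2t+2$. The $r+t+2$ vectors $x^r_i$,
  $i\in W\cup I$, live in dimension $r+t$. Hence they satisfy three
  nonzero linear relations $a$, $b$ and $a+b$. No index occurs in all
  three, so one of the relations involves at most
  $\lfloor2(3t+4)/3\rfloor=2t+2$ indices from $I$. Extend these
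  indices to a set $J\subseteq I$ of size $2t+2$. Then $W\cup J$ has
  size $r$ and belongs to $H_t$.
\end{proof}

We fix such sets $H_0,\ldots,H_h$.

\begin{definition}[List]
  Let $\phi$ be admissible and $0\leq t\leq h$. The \emph{list}
  $\List_t(V)$ is the set of all values $\phi'(V)$, where $\phi'$
  ranges over the admissible outmaps that coincide with $\phi$ on
  $H_t$.
\end{definition}

The list contains $\phi(V)$, and it depends only on the values of
$\phi$ on $H_t$. Recall that a family $\List$ of sets \emph{shatters}
$I$ if every subset of $I$ has the form $X\cap I$ with $X\in\List$.
The \emph{VC dimension} is the largest size of a shattered set.

\begin{lemma}\label{lem:vc}
  The list $\List_t(V)$ has VC dimension at most $3t+3$, and
  $|\List_t(V)|\leq(n+1)^{3t+3}$.
\end{lemma}

\begin{proof}
  Let $|I|=3t+4$, and let $U\in H_t$ lie in the face through $V$
  spanned by $I$. If $U=V$, the list has only one member. Otherwise,
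  no member $X$ satisfies $X\cap I=\phi(U)\cap I$, by
  Lemma~\ref{lem:admissible}~(i). In both cases $I$ is not shattered.
  The size bound is Sauer's lemma~\cite{Sau72}.
\end{proof}

Members of a family of small VC dimension can be predicted well.

\begin{theorem}[Haussler, Littlestone, Warmuth~\cite{HLW94}]\label{thm:hlw}
  Let $\List\subseteq2^{[n]}$ have VC dimension at most $\kappa$.
  There is a deterministic rule that receives $J\subseteq[n]$,
  $i\notin J$ and the intersection $X\cap J$ for an unknown
  $X\in\List$, and predicts whether $i\in X$, with the following
  guarantee. For all $X\in\List$ and $I\subseteq[n]$, there are at
  most $\kappa$ elements $i\in I$ for which the prediction based on
  $J=I\setminus\{i\}$ is wrong.
\end{theorem}

We fix such a rule for every family. As our free choices, we draw
independent uniform labels $\tau(V)\in(0,1]$ for all vertices, and we
set
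\[
S_t:=\{V:\tau(V)\leq2^{-t}\},\qquad Z_t:=H_t\cup S_t.
\]
Then $S_0$ contains all vertices, and $\E|Z_t|\leq2^{1-t}N$.

The \emph{$(t,s)$-prediction for $(V,i)$} is what the rule for
$\List_t(V)$ predicts about $i\in\phi(V)$, based on
$J=\{j\neq i:V\oplus j\in S_s\}$. To make it, we need to know the
edges incident to $H_t$ and the edges between $V$ and $S_s$.

\begin{lemma}\label{lem:mistakes}
  Let $\phi$ be admissible and $V$ a vertex. Let $M_i$ be the event
  that the $(t,s)$-prediction for $(V,i)$ is wrong. Then $M_i$ is
  independent of the pair $(\tau(V),\tau(V\oplus i))$, and
  \[
  \sum_{i=1}^n\Pr[M_i]\leq(3t+3)\,2^s.
  \]
\end{lemma}

\begin{proof}
  The list does not depend on the labels, so $M_i$ is determined by
  the labels $\tau(V\oplus j)$, $j\neq i$. Apply
  Theorem~\ref{thm:hlw} to $I=\{i:V\oplus i\in S_s\}$. It shows that
  $M_i$ occurs for at most $3t+3$ elements $i\in I$. Taking
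  expectations gives $\sum_i2^{-s}\Pr[M_i]\leq3t+3$.
\end{proof}

We now describe the schedule that both of our counting proofs follow.
At the start, the edges incident to $Z_h$ are oriented by fair coins.
This has expected cost at most
\begin{equation}\label{eq:start}
n\,\E|Z_h|\leq2N.
\end{equation}
Then we run \emph{stages} $t=h-1,h-2,\ldots,0$. Stage $t$ orients the
remaining edges incident to $Z_t$, in \emph{batches}
$s=t,t-1,\ldots,0$. Batch $(t,s)$ consists of the edges
$\{V,V\oplus i\}$ that are not yet oriented and satisfy
\begin{equation}\label{eq:batch}
V\in Z_t,\qquad V\oplus i\in S_s\setminus S_{s+1}.
\end{equation}
We predict such an edge by the $(t+1,s+1)$-prediction for $(V,i)$. If
both endpoints can play the role of $V$, we use the smaller one.

All the information for this prediction is available. The edges
incident to $H_{t+1}$ and $S_{t+1}$ were oriented before stage $t$,
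and the edges between $V$ and $S_{s+1}\setminus S_{t+1}$ were oriented
by the end of the earlier batches of this stage. If the information
does not fit any member of the list, the process aborts; this never
happens on the way to an admissible target.

\begin{corollary}\label{cor:batch}
  For an admissible target, the number $m_{t,s}$ of wrongly predicted
  edges in batch $(t,s)$ satisfies
  $\E[m_{t,s}]\leq(3t+6)\,2^{1-t}N$.
\end{corollary}

\begin{proof}
  A pair $(V,i)$ satisfies (\ref{eq:batch}) with probability
  $\Pr[V\in Z_t]\,2^{-s-1}$, independently of whether its prediction
  is wrong. Summing over $i$ with Lemma~\ref{lem:mistakes} gives at
  most $\Pr[V\in Z_t](3t+6)$. Now sum over $V$.
\end{proof}

The bounds of Corollary~\ref{cor:batch} add up to $O(N)$ over all
batches. What we have not yet said is how the process gets from the
predicted orientation of a batch to the true one. This is where the
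acyclic and the general case differ.

\section{Counting Acyclic USOs}\label{sec:acyclic}

\begin{theorem}[Counting AUSOs]\label{thm:auso}
  \leavevmode
  \begin{itemize}
  \item[(i)] For $n\geq2$, we have
    $2^{2^n-1}\leq\auso(n)\leq2^{778\cdot2^n}$.
  \item[(ii)] There is a constant $\alpha\geq2$ such that
    $\auso(n)=\alpha^{(1+o(1))2^n}$.
  \end{itemize}
\end{theorem}

Locating a wrongly predicted edge usually takes about $\log n$ bits
for its coordinate. In an acyclic orientation, we can do without the
coordinates and only mark the endpoints. The reason is the following
standard fact, which also gives the old bound $(n+1)^{2^n}$.

\begin{lemma}\label{lem:outdegree}
  Two acyclic orientations of a graph with the same outdegree at
  every vertex are equal.
\end{lemma}

\begin{proof}
  Take the edges on which they differ, directed as in the first
  orientation. In this subgraph, indegree equals outdegree at every
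  vertex. If it had an edge, it would have a directed cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auso}]
  We run all stages of Section~\ref{sec:predict}. In batch $(t,s)$,
  let $d(V)$ be the outdegree of $V$ in the predicted orientation of
  the batch, and let $z=2^{-t-1}$. For each of the $N$ vertices, we
  guess two independent numbers $a(V),b(V)\geq0$, each of which takes
  the value $r$ with probability $(1-z)z^r$. We then give the batch
  the acyclic orientation with outdegrees $d(V)-a(V)+b(V)$, and abort
  if there is none.

  Let the target be an AUSO. The named outcomes $a(V)$ and $b(V)$ are
  the numbers of wrongly predicted edges of the batch that are
  predicted to leave $V$ and to enter $V$, respectively. The target is
  acyclic on the batch, so these outcomes reproduce it by
  Lemma~\ref{lem:outdegree}. Their probability is
  $(1-z)^{2N}z^{2m_{t,s}}$. By (\ref{eq:small}) and
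  Corollary~\ref{cor:batch}, the expected cost of the batch is at most
  \[
  2^{1-t}N+2(t+1)\E[m_{t,s}]\leq2^{1-t}N\bigl(1+6(t+1)(t+2)\bigr).
  \]
  Stage $t$ has $u=t+1$ batches. Together with (\ref{eq:start}), the
  expected total cost is at most
  \[
  2N+4N\sum_{u\geq1}2^{-u}(u+6u^2+6u^3)=2N+4N(2+36+156)=778N.
  \]
  Lemma~\ref{lem:count} yields the upper bound in (i).

  Any two AUSOs in opposite facets form an AUSO if all edges between
  the facets point up, or all point down. Thus
  $\auso(n)\geq2\,\auso(n-1)^2$, which means that
  $2^{-n}\log(2\,\auso(n))$ is nondecreasing. It equals $1$ for $n=0$,
  giving the lower bound in (i). It is also bounded, so it converges,
  and this is (ii).
\end{proof}

\begin{corollary}
  The fraction of acyclic USOs among all USOs of the $n$-cube is at
  most $(C/n)^{2^{n-1}}$, for an absolute constant $C$.
\end{corollary}

\begin{proof}
  Divide by Matou\v{s}ek's lower bound $(n/e)^{2^{n-1}}$.
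\end{proof}

\section{Bundles}\label{sec:bundles}

In the presence of cycles, we do have to pay for coordinates, and the
task is to pay for only $N/2$ of them. To see why this might be
possible, start from the orientation in which all edges point down.
Each edge of a matching can be reversed on its own. But if we reverse
two edges of a square that share a vertex, we create a PUSO, and a
third edge of the square has to be reversed as well. Further
reversals at the same vertex are therefore not independent choices.

\begin{definition}[Bundle]
  Let $0\leq t<j\leq n$. Two $j$-edges are \emph{$t$-linked} if they
  are opposite sides of a square whose other two sides are disagreeing
  $k$-edges, for some $k\leq t$. The connected components of this
  relation are the \emph{$(j,t)$-bundles}. A bundle is \emph{small} if
  it has at most $h$ edges, and \emph{large} otherwise. Its
  \emph{vertices} are the endpoints of its edges.
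\end{definition}

The $(j,t)$-bundles are known as soon as the edges in coordinates
$1,\ldots,t$ are oriented. They have disjoint vertex sets, and for
$t\geq1$, each is a union of $(j,t-1)$-bundles. A link changes only a
coordinate $k\leq t$, so
\begin{equation}\label{eq:different}
\text{for $k<j$, the $j$-edges at $V$ and $V\oplus k$ are in different
  $(j,k-1)$-bundles.}
\end{equation}
By Lemma~\ref{lem:admissible}~(ii), all edges of a bundle agree in an
admissible orientation. We can thus generate any admissible
orientation in \emph{rounds} $k=1,\ldots,n$, where round $k$ chooses
one direction for each $(k,k-1)$-bundle.

Suppose that we are given a reference orientation $\psi$, which need
not be a USO. An edge is an \emph{error} if it is oriented differently
from $\psi$.

\begin{theorem}[Guessing from a reference]\label{thm:reference}
  Let $\psi$ be an orientation, $\Delta\geq1$ an integer, and
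  $\Lambda:=(\Delta+1)(2h\Delta+h+1)$. There is a guessing process,
  depending only on $\psi$ and $\Delta$, with the following property.
  If an admissible orientation has $m$ errors, at most $\Delta$ of
  them at any vertex, then its expected cost is at most
  \[
  \frac N2\log(n+1)+3N+m\log(9h\Lambda).
  \]
\end{theorem}

Here is the idea. Every vertex starts with $n$ tokens, one for each
coordinate, and these are worth $\log(n+1)$ bits. Reversing a small
bundle is paid for by two of its vertices, half and half. They pay by
giving up tokens, keeping only those that helped to foresee the
reversal. The reversal also merges bundles in later coordinates, and
we will see that this frees the tokens that are given up.

\paragraph{The process.}
Each vertex $V$ has a set $T(V)$ of \emph{tokens}, initially
$T(V)=[n]$. Token sets change only at the end of a round. We maintain
the following invariant after round $t$:
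\begin{equation}\label{eq:invariant}
\text{for $j>t$, every small $(j,t)$-bundle has two vertices $V$ with
  $j\in T(V)$.}
\end{equation}
It holds for $t=0$, where the bundles are single edges.

Round $k$ first processes the large $(k,k-1)$-bundles in a fixed
order, and then the small ones in uniformly random order. These orders
are the free choices. (Formally, each round gets its own random
permutation of the edges, and a bundle takes the position of its
lexicographically first edge.)

A bundle is \emph{mixed} if its edges do not all agree in $\psi$. The
direction of a mixed bundle is guessed by a fair coin. Any other
bundle $A$ is \emph{reversed}, meaning oriented against $\psi$, with
some probability $q(A)$, and is oriented like $\psi$ otherwise. For
large $A$, we set $q(A)=1/n$.

Now let $A$ be small and not mixed. Its \emph{sponsors} are the
lexicographically first two of its vertices $V$ with $k\in T(V)$. They
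exist by (\ref{eq:invariant}). For a sponsor $V$, call a token
$j\in T(V)$ \emph{active} if $j>k$ and the $(j,k-1)$-bundle $C$ of the
$j$-edge at $V$ is small. An active token $j$ \emph{warns} $V$ if, at
the moment when $A$ is processed,
\begin{itemize}
\item[(a)] the $k$-edges at $V$ and $V\oplus j$ disagree in $\psi$, or
\item[(b)] some $k$-edge at a vertex of $C$ is already oriented and is
  an error.
\end{itemize}
Let $w_k(V)$ be the number of tokens that warn $V$. We set
\begin{equation}\label{eq:q}
q(A):=\min\Bigl\{\frac12,\ \frac1\Lambda
\sum_{V\text{ sponsor of }A}\frac{1+w_k(V)}{|T(V)|}\Bigr\}.
\end{equation}

At the end of the round, every sponsor $V$ of a reversed bundle
replaces $T(V)$ by
\begin{equation}\label{eq:update}
T'(V):=\{j\text{ active}: j\text{ warned $V$, or the $k$-edge at
  $V\oplus j$ is an error}\}.
\end{equation}
All other vertices keep their tokens. This completes the description.

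\begin{lemma}\label{lem:invariant}
  If (\ref{eq:invariant}) holds after round $k-1$, then it holds after
  round $k$.
\end{lemma}

\begin{proof}
  Let $j>k$, and let $\hat C$ be a small $(j,k)$-bundle. It is a union
  of small $(j,k-1)$-bundles, each with two holders of token $j$. If
  no vertex of $\hat C$ loses this token, we are done. Otherwise, let
  $A$ be the first bundle processed in round $k$ that has a sponsor
  $V$ in $\hat C$ who loses $j$.

  Token $j$ is active for $V$. By (\ref{eq:update}) and (a), the
  $k$-edges at $V$ and $V\oplus j$ agree in $\psi$, and the second one
  is not an error. The first one is an error, as $A$ is reversed. So
  the two edges now disagree, and they link the $j$-edges at $V$ and
  $V\oplus k$. By (\ref{eq:different}), $\hat C$ contains two
  different $(j,k-1)$-bundles $C\ni V$ and $C'\ni V\oplus k$.

  Before the round, $C$ and $C'$ together have at least four holders
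  of token $j$. At least two of them are not sponsors of $A$. Let $U$
  be such a holder, and suppose that $U$ loses $j$. Then $U$ sponsors
  a reversed bundle other than $A$, which is processed after $A$ by
  our choice of $A$. At that moment, $\{V,V\oplus k\}$ is an oriented
  error with an endpoint in $C$ and an endpoint in $C'$. Hence $j$
  warns $U$ by (b), and $U$ keeps it, a contradiction.
\end{proof}

For the rest of the section, we fix a target as in
Theorem~\ref{thm:reference} and follow the run that produces it. The
next lemma says that warnings are rare.

\begin{lemma}\label{lem:total}
  The sum of $q(A)$ over all bundles $A$ of all rounds that are not
  mixed is at most $3N/2$.
\end{lemma}

\begin{proof}
  The cube has $nN/2$ edges, so the large bundles contribute at most
  $N/2$. By (\ref{eq:q}), it remains to show for every vertex $V$ that
  \begin{equation}\label{eq:pervertex}
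  \sum_{k:\ V\text{ is a sponsor in round }k}\frac{1+w_k(V)}{|T(V)|}\leq\Lambda.
  \end{equation}

  We claim that a token $j$ warns $V$ in at most $2h\Delta+h$ rounds.
  Let $C$ be the small bundle of the $j$-edge at $V$ in the last round
  in which $j$ warns $V$. It contains the corresponding bundles of all
  earlier rounds, and it has at most $2h$ vertices. So there are at
  most $2h\Delta$ rounds $k$ in which a $k$-edge at a vertex of $C$ is
  an error. In any other round, a warning must be of type (a), and the
  $k$-edges at $V$ and $V\oplus j$ disagree in the target as well.
  Then the bundle of the $j$-edge at $V$ grows, by
  (\ref{eq:different}). This can happen in at most $h$ rounds in which
  $j$ is active. The claim follows.

  The set $T(V)$ changes only in rounds that orient an error at $V$.
  So the rounds split into at most $\Delta+1$ periods of constant
  $T(V)$. Within one period, $V$ is a sponsor at most $|T(V)|$ times,
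  since this requires $k\in T(V)$. By the claim, it receives at most
  $(2h\Delta+h)|T(V)|$ warnings. Each period therefore contributes at
  most $2h\Delta+h+1$ to (\ref{eq:pervertex}).
\end{proof}

A sponsor may keep tokens that did not warn it, because the relevant
errors were oriented too late. The random order makes this loss small,
much as in Radhakrishnan's proof of Bregman's theorem~\cite{Rad97}.

\begin{lemma}\label{lem:order}
  Fix the orders of rounds $1,\ldots,k-1$, and let $V$ be a sponsor of
  a bundle $A$ that is reversed in round $k$. Then
  \[
  \E\Bigl[\log\frac{1+|T'(V)|}{1+w_k(V)}\Bigr]\leq\log(9h).
  \]
\end{lemma}

\begin{proof}
  Write $w=w_k(V)$. Let $P$ be the set of errors among the $k$-edges
  at the vertices $V\oplus j$, with $j$ active. This set does not
  depend on the order of round $k$, and $|T'(V)|\leq w+|P|$.

  Let $p$ edges of $P$ lie in large bundles, and let $\ell$ small
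  bundles other than $A$ contain edges of $P$. Then
  $|P|\leq p+h(\ell+1)$. The number $X$ of these $\ell$ bundles that
  are processed before $A$ is uniformly distributed on
  $\{0,\ldots,\ell\}$. Each edge of $P$ that is oriented before $A$
  makes its token warn $V$, by (b). Hence $w\geq p+X$, and
  \[
  \frac{1+|T'(V)|}{1+w}\leq\frac{1+2w+h(\ell+1)}{1+w}
  \leq3h\,\frac{\ell+1}{X+1}.
  \]
  Finally,
  \[
  \E\Bigl[\log\frac{\ell+1}{X+1}\Bigr]
  =\frac1{\ell+1}\log\frac{(\ell+1)^{\ell+1}}{(\ell+1)!}\leq\log e,
  \]
  and $3e<9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reference}]
  The bundles that are neither mixed nor reversed cost at most $3N$ in
  total, by (\ref{eq:small}) and Lemma~\ref{lem:total}. Each remaining
  bundle contains an error, and the bundles of all rounds partition
  the edges.

  A mixed bundle costs $1$. A large reversed bundle costs
  $\log n\leq h$ and consists of more than $h$ errors. So bundles of
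  these two kinds cost at most $1$ per error.

  Let $A$ be a small reversed bundle of round $k$, and $V$ one of its
  sponsors. Token $k$ does not warn, so $1+w_k(V)\leq|T(V)|$. With
  $\Lambda\geq2$, formula (\ref{eq:q}) gives
  \[
  -\log q(A)\leq\log\frac{\Lambda|T(V)|}{1+w_k(V)}
  \leq\log\Lambda+\log\frac{1+|T'(V)|}{1+w_k(V)}
  +\log\frac{1+|T(V)|}{1+|T'(V)|}.
  \]
  We average this over the two sponsors. By Lemma~\ref{lem:order}, the
  first two terms contribute at most $\log(9h\Lambda)$ in expectation,
  and we charge this to an error in $A$. Of the last term, each
  sponsor pays one half of its own. For a fixed vertex $V$, these
  terms telescope over the rounds and sum to at most $\log(n+1)$. So
  all vertices together pay at most $\frac N2\log(n+1)$.
\end{proof}

\section{Counting All USOs}\label{sec:all}

\begin{theorem}[Counting USOs]\label{thm:uso}
  As $n\to\infty$,
  \[
  \log\uso(n)=2^{n-1}\Bigl(\log n+O\bigl(\sqrt{\log n}\,(\log\log n)^2\bigr)\Bigr).
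  \]
  The same estimate holds for the number of admissible orientations.
\end{theorem}

\begin{proof}
  The lower bound is Matou\v{s}ek's $\uso(n)\geq(n/e)^{2^{n-1}}$. For
  the upper bound, let $n$ be large and
  $r:=\lceil\frac12\log\log n\rceil$. We guess an admissible target in
  three steps.

  First, we orient the edges incident to $Z_h$ and run stages
  $h-1,\ldots,r$ of Section~\ref{sec:predict}. In each batch, every
  edge is independently oriented against its prediction with
  probability $1/n$. A wrongly predicted edge costs $\log n$. The
  correctly predicted ones cost at most $2/n$ each, hence at most $N$
  in total. By (\ref{eq:start}) and Corollary~\ref{cor:batch}, the
  expected cost of this step is at most
  \[
  3N+N\log n\sum_{t\geq r}(t+1)(3t+6)\,2^{1-t}
  =O(N+r^22^{-r}N\log n).
  \]

  Second, we build a reference orientation. All edges incident to
  $Z_r$ are now known. We orient every other edge according to the
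  $(r,r)$-prediction at its smaller endpoint. By
  Lemma~\ref{lem:mistakes}, the number $m$ of wrongly oriented edges
  satisfies
  \[
  \E[m]\leq(3r+3)\,2^rN.
  \]
  Let $\Delta:=h^2$. At most $2m/\Delta$ vertices are incident to more
  than $\Delta$ wrong edges, and we repair them as follows. In a fixed
  order, each vertex $V$ tosses a fair coin. On heads, it draws a
  uniformly random member of $\List_r(V)$ and redirects its edges so
  that this becomes its outmap value. The named outcome is heads,
  followed by the true value, for the vertices to be repaired, and
  tails for all others. By Lemma~\ref{lem:vc}, this costs at most
  \[
  N+\frac{2m}{\Delta}(3r+3)\log(n+1)=O(N+m).
  \]
  The repairs create no new wrong edges. With respect to the resulting
  orientation $\psi$, the target has at most $m$ errors, and at most
  $\Delta$ at any vertex.

  Third, we run the process of Theorem~\ref{thm:reference} on $\psi$
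  and $\Delta$, with fresh free choices. Since
  $\log(9h\Lambda)=O(\log\log n)$, its expected cost for given labels
  $\tau$ is at most $\frac N2\log(n+1)+3N+O(m\log\log n)$.

  Altogether, the expected cost is at most
  \[
  \frac N2\log(n+1)+O\bigl(N+r^22^{-r}N\log n+r\,2^rN\log\log n\bigr).
  \]
  As $2^r=\Theta(\sqrt{\log n})$, the theorem follows from
  Lemma~\ref{lem:count}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined $\log\uso(n)$ asymptotically, and $\log\auso(n)$ up
to the value of a constant. In leading order, reversing a matching
accounts for all the freedom that a USO has. Forbidding cycles reduces
this freedom to a bounded number of bits per vertex. For both upper
bounds, the only consequence of the unique sink property that we used
is the absence of PUSOs in faces of dimension $O(\log n)$.

The constant $\alpha$ of Theorem~\ref{thm:auso} remains unknown. We
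have not tried to optimize the bound $\alpha\leq2^{778}$, and we expect
the truth to be far smaller. For general USOs, the next question is
whether $\uso(n)\leq(Cn)^{2^{n-1}}$ for some constant $C$. Our error
term arises because the reference orientation is paid for separately
from the bundles, so a proof would probably have to combine the two
steps.

Finally, we do not know what a typical USO looks like. In particular,
Theorem~\ref{thm:uso} does not say whether a random USO is close to one
of those obtained from a matching. An answer might help in analyzing
Schurr's Markov chain for sampling USOs~\cite{Sch04,BW23}.

\end{document}
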